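\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Optimal transport between polyhedral complexes and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{Question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can compare the quadratic transport cost between Lebesgue measures on two rational polyhedral complexes with a given rational number. For polyhedral surfaces in $\R^6$, the same holds for the distances $W_1$ and $W_\infty$ of the supremum norm, and stochastic domination is undecidable. Every positive real number computable in sublinear space is the $W_1$ distance between two such surfaces, so this distance need not be a period.
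\end{abstract}

\section{Introduction}

Let $\mu,\nu$ be \emph{polyhedral measures} of dimension $k$ on $\R^d$. By this we mean probability measures which are finite positive rational combinations of Lebesgue measures on rational $k$-polytopes in $\R^k$, pushed forward by injective rational affine maps to $\R^d$. We consider
\[
W_2^2=\min_\pi\int|x-y|^2d\pi,\qquad
W_1=\min_\pi\int\norm{x-y}_\infty d\pi,\qquad
W_\infty=\min_\pi\max_{\operatorname{supp}\pi}\norm{x-y}_\infty,
\]
where $\pi$ runs over the transport plans from $\mu$ to $\nu$.

The data are finite and rational, and these numbers can be approximated by discretisation. Much more is true in the classical cases:

\begin{itemize}
\item (Discrete case) If both measures have finite support, the problem is a linear program, and $W_1,W_2^2$ are rational.
\item (The line) If $d=1$, the monotone rearrangement is optimal, and the values are again rational.
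\item (Semi-discrete case) If one measure has finite support, the dual functional is piecewise polynomial in finitely many variables (cf.\ \cite{AHA}). The values are algebraic, and quantifier elimination finds them exactly.
\end{itemize}

\begin{Question}
Can the transport cost between general polyhedral measures be determined exactly? That is, can an algorithm compare it with a given rational number? Is it at least a period in the sense of Kontsevich--Zagier \cite{KZ}?
\end{Question}

Exact questions of this type arise in tropical geometry. The real Monge--Amp\`ere equations attached to Calabi--Yau hypersurfaces lead to quadratic transport between boundaries of polytopes \cite{HJMM}, and Andreasson--Hultgren \cite{AH} characterise solvability by the existence of an optimal plan with a prescribed polyhedral support. For support constraints there are general criteria of Hall type \cite{Strassen}\cite{ASW}, which involve infinitely many test sets. The earlier negative results known to us concern running time, such as the $\#$P-hardness of semi-discrete transport \cite{TSK} and the NP-hardness of multimarginal problems \cite{AB}.

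We answer both parts of the Question in the negative, starting with the quadratic cost.

\begin{thm}\label{thm:quadratic}
There is no algorithm which, given polyhedral measures $\mu,\nu$ of dimension $7$ on $\R^{18}$ and $r\in\Q$, decides whether $W_2(\mu,\nu)^2\leq r$. Nor is there an algorithm which, given such $\mu,\nu$ and two rational polytopes $P,P'$, decides whether some optimal plan for the quadratic cost gives zero mass to $P\times P'$.
\end{thm}

For the supremum norm, surfaces suffice. Write $\mu\preceq\nu$ (\emph{stochastic domination}) if some transport plan is supported on $\{x_i\leq y_i\text{ for all }i\}$.

\begin{thm}\label{thm:surfaces}
For polyhedral measures $\mu,\nu$ of dimension $2$ on $\R^6$ and $r\in\Q$, each of the three conditions
\[
W_1(\mu,\nu)\leq r,\qquad W_\infty(\mu,\nu)\leq r,\qquad \mu\preceq\nu
\]
is undecidable.
\end{thm}

The $W_1$ problems that we construct can be solved in closed form, which allows us to prescribe their values.

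\begin{Def}\label{def:space}
A real number $\beta>0$ is \emph{computable in space $S(n)$} if a Turing machine, given $n$ in binary, prints on a write-only tape the binary expansion of an integer $p_n\geq0$ with $|p_n-2^n\beta|\leq1$, using $O(S(n))$ work cells.
\end{Def}

\begin{thm}\label{thm:values}
Every $\beta>0$ computable in space $o(n)$ equals $W_1(\mu,\nu)$ for some polyhedral measures $\mu,\nu$ of dimension $2$ on $\R^6$. These numbers include all positive periods, and also numbers which are not periods.
\end{thm}

\begin{rmk}
Our measures are singular in the ambient space, as are those in \cite{HJMM}\cite{AH}. We make no claim about full-dimensional polyhedra, or about the particular measures attached to reflexive polytopes.
\end{rmk}

The proofs turn a computation into a flow through a network whose vertices and edges form polytopes. Several ideas are borrowed.

\begin{itemize}
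\item Piecewise affine maps of the plane simulate Turing machines, by Moore \cite{Moore} and Koiran--Cosnard--Garzon \cite{KCG}. Leaving gaps between the digits is a device of Siegelmann--Sontag \cite{SS}, and retracing a computation goes back to Bennett \cite{Bennett}.
\item Capacitated flow in a finite graph reduces to a transportation problem \cite{FF}. We use a continuous version of this reduction.
\item Grabowski \cite{Grabowski} expressed $\ell^2$-Betti numbers through the measure of the inputs accepted by a machine. This is the closest precedent for Theorem \ref{thm:values}. Excluding periods by a complexity bound is an idea of Yoshinaga \cite{Yoshinaga}.
\end{itemize}

Two difficulties are specific to transport. Our Euclidean realisation requires each step to be an \emph{isometry}, so we store counters as angles and make the machine detect when a zero test would fail. For $W_1$, mass can jump cheaply between nearby computations, and we need an explicit Lipschitz potential to show that it never gains by doing so.

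\textbf{Organization}. Section \ref{sect:recap} collects the results that we quote. Section \ref{sect:networks} reduces flow problems to transport problems. Theorem \ref{thm:quadratic} is proved in Section \ref{sect:rotations}, and Theorems \ref{thm:surfaces} and \ref{thm:values} in Section \ref{sect:exact}. Section \ref{sect:discussion} lists what remains open.

\section{Recap: machines and periods}\label{sect:recap}

\subsection{Two kinds of machines}\label{sect:machines}

A \emph{two-counter machine} has finitely many states, including a halting state, and two counters with values in the non-negative integers. In a non-halting state it either increments a counter and passes to a specified state, or tests a counter for zero, decrements it if it is non-zero, and branches on the outcome. It is undecidable whether a given machine halts when started with zero counters \cite{Minsky}.

A \emph{bounded automaton} computing a bounded sequence of integers $(a_N)_{N\geq0}$ is a one-tape Turing machine with two tape symbols and the following behaviour. Started on $N$ blank cells between two end markers, it stays between the markers and halts with $a_N$ recorded in its state. By the standard simulation of several tapes on one, every bounded sequence computable in space $o(N)$ has such an automaton. The finitely many small $N$ are handled by a table.

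Given a Turing machine, we can effectively construct a bounded automaton with $a_N\in\{0,1\}$ such that
\begin{equation}\label{eqn:halting}
a_N=0\text{ for all }N\iff\text{the machine never halts on the empty input.}
\end{equation}
Indeed, let $a_N=0$ below a computable threshold. Above it, let $a_N$ record whether the machine halts within $\lfloor\sqrt N\rfloor$ steps.

\subsection{Periods in small space}

We use three theorems.
\begin{itemize}
\item Every positive period is the volume of a compact semi-algebraic set defined over the real algebraic numbers (Viu-Sos \cite{ViuSos}).
\item The volume of a fixed compact set $\{f_1\geq0,\ldots,f_s\geq0\}$, with $f_i$ rational polynomials, can be computed to precision $2^{-n}$ with bit complexity $O(n^{1+\epsilon})$ for every $\epsilon>0$ (Lairez--Mezzarobba--Safey El Din \cite{LMS}). As usual, bit complexity refers to multitape Turing machines.
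\item A language decided by a multitape Turing machine in time $t(n)\geq n$ can be decided in space $O(\sqrt{t\log t})$ (Williams \cite{Williams}).
\end{itemize}

\begin{lem}\label{lem:periods}
Every positive period is computable in space $n^{3/5}$. There is a positive number computable in space $n^{2/3}$ which is not a period.
\end{lem}

\begin{proof}
The set in the first theorem is definable over $\Q$. By quantifier elimination it is, up to a null set, a finite disjoint union of bounded sets given by strict rational polynomial inequalities. We add the inequality of a large ball and relax to weak inequalities, which changes no volume. By the second theorem, suitable integers $p_n$ can be computed in time $O(n^{1.1})$. Apply the third theorem to the language of pairs $(n,i)$, written in unary, such that the $i$-th bit of $p_n$ is $1$. The unary input can be simulated by binary counters, so $p_n$ can be printed bit by bit in space $O(n^{3/5})$.

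By the space hierarchy theorem \cite{SHL}, there is a set $A$ of positive integers for which $l\in A$ can be decided in space $O(l^{2/3})$ but not in space $O(l^{3/5})$. Then $\beta=\sum_{l\in A}16^{-l}$ is computable in space $n^{2/3}$. Any admissible $p_{4l+3}$ lies in $\{7,8,9\}$ modulo $16$ if $l\in A$, and in $\{-1,0,1\}$ modulo $16$ otherwise. Hence $\beta$ is not computable in space $n^{3/5}$.
\end{proof}

\section{Polyhedral networks}\label{sect:networks}

In this section the polytopes of a network are rational and full-dimensional in $\R^k$. We write $\lambda$ for Lebesgue measure on any finite disjoint union of them, and $\lambda_A$ for its restriction to $A$.

\subsection{Flows and transport plans}

\begin{Def}
A \emph{polyhedral network} consists of the following data.
\begin{itemize}
\item Two finite disjoint unions of polytopes, the vertex space $\V$ and the edge space $\E$. Each polytope of $\V$ is coloured even or odd.
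\item Tail and head maps $t,h:\E\to\V$. On each polytope of $\E$, they are volume-preserving rational affine maps into two polytopes of opposite colours.
\item Finite unions of polytopes $\Sigma,\Sigma'\subset\V$ of equal volume, with $t_*\lambda\geq\lambda_\Sigma$.
\end{itemize}
A \emph{flow} is a measurable function $f:\E\to[0,1]$ such that
\begin{equation}\label{eqn:flow}
t_*(f\lambda)-h_*(f\lambda)=\lambda_\Sigma-\lambda_{\Sigma'}.
\end{equation}
\end{Def}

We associate the two positive measures
\[
\mu_0=\lambda\ \text{ on }\E,\qquad \nu_0=t_*\lambda-\lambda_\Sigma+\lambda_{\Sigma'}\ \text{ on }\V.
\]
They have the same rational mass $m=\lambda(\E)$, and $\nu_0$ has piecewise constant integer density.

\begin{lem}\label{lem:plans}
The transport plans from $\mu_0$ to $\nu_0$ supported on $\{(e,v):v=t(e)\text{ or }v=h(e)\}$ are exactly the measures
\[
\pi_f=(\mathrm{id},t)_*((1-f)\lambda)+(\mathrm{id},h)_*(f\lambda),
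\]
where $f$ is a flow.
\end{lem}

\begin{proof}
The graphs of $t$ and $h$ are disjoint. A measure on their union with first marginal $\lambda$ therefore equals $\pi_f$ for some $f:\E\to[0,1]$. Its second marginal is $t_*\lambda-t_*(f\lambda)+h_*(f\lambda)$, which is $\nu_0$ precisely when (\ref{eqn:flow}) holds.
\end{proof}

Below we choose maps $\Phi:\E\to\R^d$ and $\Psi:\V\to\R^d$ which are injective and rational affine on each polytope, and we set
\begin{equation}\label{eqn:measures}
\mu=m^{-1}\Phi_*\mu_0,\qquad \nu=m^{-1}\Psi_*\nu_0.
\end{equation}
These are polyhedral measures of dimension $k$. Up to the factor $m$, every plan from $\mu$ to $\nu$ is the image of a plan from $\mu_0$ to $\nu_0$, by the gluing lemma. Optimal plans exist by compactness. For both facts see \cite{Villani}.

\subsection{The network of a piecewise affine map}

Let $Z$ be a finite disjoint union of coloured polytopes. Suppose we are given finitely many polytopes in $Z$ with disjoint interiors, called \emph{cells}. Each is either an \emph{exit cell}, or a \emph{moving cell} equipped with a volume-preserving rational affine map $T$ into a polytope of $Z$ of the opposite colour. Let $\Sigma$ be a finite union of polytopes covered by the cells.

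The orbit of $z\in\Sigma$ is $z,Tz,T^2z,\ldots$, continued until it reaches a point outside the moving cells. We discard the null set of $z$ whose orbit meets the boundary of a cell. We call the system \emph{non-merging} if, after discarding a further null set from $\Sigma$, all orbits are finite and $(z,i)\mapsto T^iz$ is injective where defined.

Let $Z'$ be a copy of $Z$ with the colours reversed, and write $z'$ for the copy of $z$. We form the network with $\V=Z\sqcup Z'$, with $\Sigma'$ the copy of $\Sigma$, and with the edges
\[
z\to Tz,\quad (Tz)'\to z'\quad\text{($z$ in a moving cell)},\qquad z\to z'\quad\text{($z$ in an exit cell)}.
\]

\begin{lem}\label{lem:orbits}
Suppose the system is non-merging. Then a flow exists if and only if almost every orbit ends in an exit cell. In that case we can take the \emph{orbit flow}, which is $1$ on the edges listed above for $z$ on an orbit, and $0$ on all other edges.
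\end{lem}

\begin{proof}
Suppose almost every orbit ends in an exit cell. Let $\Omega$ be the union of the orbits, and let $\Omega_0$ be its part in the moving cells. The map $T:\Omega_0\to\Omega\setminus\Sigma$ is bijective and piecewise volume-preserving, so it preserves $\lambda$. For the orbit flow, the two terms on the left of (\ref{eqn:flow}) are $\lambda_\Omega$ and $\lambda_{\Omega\setminus\Sigma}$ on $Z$. On $Z'$ they are the copies of $\lambda_{\Omega\setminus\Sigma}$ and $\lambda_\Omega$. This proves (\ref{eqn:flow}).

Conversely, let $U\subset Z$ be the union of the orbits which end outside the exit cells. Every edge with tail in $U$ has its head in $U$. Evaluating (\ref{eqn:flow}) on $U$ gives $\lambda(U\cap\Sigma)\leq0$.
\end{proof}

\subsection{Realisation in the Euclidean norm}

\begin{lem}\label{lem:euclid}
Suppose that $|t(e)|=|h(e)|$ for all $e\in\E$, where the norms are taken in $\R^k$. Then we can compute $\Phi,\Psi$ with $d=2k+4$ and a number $r\in\Q$ such that every plan from $\mu$ to $\nu$ has quadratic cost at least $r$. Equality holds exactly for the plans induced by flows.
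\end{lem}

\begin{proof}
Label the polytopes of $\V$ by distinct rational points of the unit circle. Let $E:\V\to\R^{k+2}$ record the position and the label. This map is injective, and $|E(t(e))|=|E(h(e))|$. Write $e_0$ and $e_1$ for the even and odd ends of $e$, and set
\[
\Phi(e)=(E(e_0),E(e_1)),\qquad
\Psi(v)=\begin{cases}(E(v),0),&v\text{ even},\\ (0,E(v)),&v\text{ odd}.\end{cases}
\]
If $v$ has colour $i$, then
\[
|\Phi(e)-\Psi(v)|^2=|E(t(e))|^2+|E(e_i)-E(v)|^2.
\]
Take $r=m^{-1}\int_\E|E\circ t|^2d\lambda$, which is rational and computable. The last term above vanishes exactly when $v$ is an end of $e$, so Lemma \ref{lem:plans} applies.
\end{proof}

\subsection{Realisation in the supremum norm}

Now let $k=2$, and let $E:\V\to\R^2$ be injective, and rational affine on each polytope. Put
\[
g(u_1,u_2)=(u_1,u_2,-u_1-u_2),\qquad \gamma(u)=\max_i g_i(u),\qquad \one=(1,1,1).
\]
The coordinates of $g(u)$ sum to zero, so $\gamma(u)\geq\frac12\norm{u}_\infty$.

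Let $w:\E\to[0,\infty)$ be a \emph{weight} which is rational affine on each polytope. Set $R=\max\norm{g\circ E}_\infty+\max w$, and let $M\geq3R$ be rational. We split $\R^6$ into an even and an odd block $\R^3$, and define:
\begin{itemize}
\item $\Phi(e)$ equals $g(E(t(e)))$ in the block of the tail's colour, and $g(E(h(e)))+w(e)\one$ in the other block.
\item $\Psi(v)$ equals $g(E(v))-M\one$ in the block of its own colour, and $0$ in the other block.
\end{itemize}
The coordinates of $\Phi(e)-\Psi(v)$ are at least $M-2R\geq R$ in the block of $v$, and have modulus at most $R$ in the other block. Therefore
\begin{equation}\label{eqn:cost}
\norm{\Phi(e)-\Psi(v)}_\infty=M+
\begin{cases}
\gamma(E(t(e))-E(v)),&v\text{ has the colour of }t(e),\\
w(e)+\gamma(E(h(e))-E(v)),&v\text{ has the colour of }h(e).
\end{cases}
\end{equation}

\begin{lem}\label{lem:dual}
Suppose that $\psi:\V\to\R$ satisfies
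\begin{equation}\label{eqn:dual}
\psi(v_1)-\psi(v_2)\leq\gamma(E(v_1)-E(v_2)),\qquad \psi(t(e))-\psi(h(e))\leq w(e)
\end{equation}
for all $v_1,v_2,e$. Suppose also that some flow $f$ has $\int fw\,d\lambda=\int_\Sigma\psi\,d\lambda-\int_{\Sigma'}\psi\,d\lambda$. Then
\[
W_1(\mu,\nu)=M+m^{-1}\int fw\,d\lambda.
\]
\end{lem}

\begin{proof}
By (\ref{eqn:cost}), the plan $m^{-1}\pi_f$ has this cost. In both cases of (\ref{eqn:cost}), the inequalities (\ref{eqn:dual}) give
\[
\norm{\Phi(e)-\Psi(v)}_\infty\geq M+\psi(t(e))-\psi(v).
\]
Against any plan from $\mu_0$ to $\nu_0$, the right hand side integrates to $Mm+\int_\Sigma\psi\,d\lambda-\int_{\Sigma'}\psi\,d\lambda$.
\end{proof}

\begin{lem}\label{lem:order}
Take $w=0$. Then $W_\infty(\mu,\nu)\leq M$ if and only if a flow exists. If $\Psi(v)$ is instead defined as $g(E(v))$ in its own block and $M\one$ in the other, then $\mu\preceq\nu$ if and only if a flow exists.
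\end{lem}

\begin{proof}
The distance (\ref{eqn:cost}) is at most $M$ exactly when $v$ is an end of $e$. For the second $\Psi$ and $v$ of colour $i$, the coordinatewise inequality $\Phi(e)\leq\Psi(v)$ says that $\gamma(E(e_i)-E(v))\leq0$, where $e_i$ is the end of colour $i$. This means $v=e_i$. Both claims now follow from Lemma \ref{lem:plans}.
\end{proof}

\section{Rotations and the quadratic cost}\label{sect:rotations}

\subsection{Counters as angles}

Take a two-counter machine with non-halting initial state $q_0$. By adding a parity bit, and an idle step before halting where necessary, we may assume that the states are coloured, that each step changes the colour, and that there is a single halting state. We add a third counter, the \emph{clock}, which is incremented at every step.

The number $\omega=(3+4i)/5$ has modulus one. It is not a root of unity, since it is not an algebraic integer. For $\epsilon\geq0$ put
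\[
B_\epsilon=\{\zeta\in\C:|\operatorname{Re}\zeta-1|\leq\epsilon,\ |\operatorname{Im}\zeta|\leq\epsilon\}.
\]
Let $Z$ consist of one copy of $[-2,2]^6\times[0,\frac1{10}]\subset\C^3\times\R$ for each state, with coordinates $(\zeta_1,\zeta_2,\zeta_3,\epsilon)$. In a non-halting state we imitate one step of the machine as follows.
\begin{itemize}
\item Counter $j$ is regarded as zero if $\zeta_j\in B_\epsilon$.
\item An increment multiplies $\zeta_j$ by $\omega$, and a decrement multiplies it by $\omega^{-1}$. The coordinate $\epsilon$ is unchanged.
\item If some increment in this step, including that of the clock, would give $\omega\zeta_j\in B_\epsilon$, then the step is not performed and the point is an exit point.
\end{itemize}
We leave $T$ undefined in the halting state, and wherever the image would leave the box. All these conditions are Boolean combinations of rational linear inequalities. After subdivision, and up to null sets, they define finitely many moving cells and exit cells. Finally, let $\Sigma$ be the polytope $\{\zeta_1,\zeta_2,\zeta_3\in B_\epsilon\}$ in the state $q_0$.

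\begin{prop}\label{prop:rotation}
This system is non-merging. Almost every orbit ends in an exit cell if and only if the machine does not halt.
\end{prop}

\begin{proof}
Take an interior point of $\Sigma$. Let $n_j$ be the least $n\geq1$ with $\omega^n\zeta_j\in B_\epsilon$. It is finite, because the positive powers of $\omega$ accumulate at $1$.

For $0\leq c<n_j$, we have $\omega^c\zeta_j\in B_\epsilon$ if and only if $c=0$. Also $|\zeta_j|<2$, so the orbit stays in the box. By induction, after $i$ steps the orbit is in the same state as the machine and has coordinates $\omega^{c_j(i)}\zeta_j$, where $c_j(i)<n_j$ are the counter values. This continues until the machine halts, or until an increment would make some $c_j$ equal to $n_j$. In the latter case the orbit is at an exit point. Since $c_3(i)=i$, the orbit is finite.

Suppose two orbits meet. Then they have the same $\epsilon$, and $\omega^{c_j}\zeta_j=\omega^{\tilde c_j}\tilde\zeta_j$ for each $j$. If $c_j>\tilde c_j$, then $\omega^{c_j-\tilde c_j}\zeta_j\in B_\epsilon$ with $0<c_j-\tilde c_j<n_j$, which is impossible. By symmetry $c_j=\tilde c_j$. Thus the starting points agree, and the clocks show that the times agree. So the system is non-merging.

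If the machine does not halt, all these orbits end at exit points. Suppose it halts after $i_0$ steps. Consider those $\epsilon>0$ for which $4\epsilon<|\omega^n-1|$ for $1\leq n\leq i_0$. The square $B_\epsilon$ lies within distance $2\epsilon$ of $1$, so $n_j>i_0$ for every $j$. A set of starting points of positive measure therefore reaches the halting state, which contains no exit cell.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quadratic}}

Every edge of the associated network preserves $\sum_j|\zeta_j|^2+\epsilon^2$. Lemma \ref{lem:euclid} with $k=7$ produces measures $\mu,\nu$ on $\R^{18}$ and a number $r\in\Q$. By Lemma \ref{lem:orbits} and Proposition \ref{prop:rotation}, we have $W_2(\mu,\nu)^2\leq r$ if and only if the machine does not halt. This proves the first assertion.

For the second, make the whole polytope of the halting state an exit cell as well. Then a flow always exists, so the optimal plans are exactly those induced by flows. Let $P$ be the image under $\Phi$ of the new edges, and let $P'$ be the image under $\Psi$ of their heads. The plan of a flow $f$ gives zero mass to $P\times P'$ if and only if $f$ vanishes almost everywhere on the new edges. This says that $f$ is a flow in the original network, and such a flow exists if and only if the machine does not halt. \qed

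\section{An exactly solvable transport problem}\label{sect:exact}

Fix a bounded automaton computing a sequence $a_N\in\{0,\ldots,130\}$, and put
\[
\alpha=\sum_{N\geq0}a_N64^{-N-1}.
\]

\begin{prop}\label{prop:exact}
From an automaton with $L$ states we can compute a weighted network of dimension $2$ and a map $E$, with $m,R\leq CL$ for an absolute constant $C$, such that for every rational $M\geq3R$,
\begin{equation}\label{eqn:exact}
W_1(\mu,\nu)=M+\frac{130-\alpha}{8m}.
\end{equation}
\end{prop}

\subsection{Stacks as coordinates}

For a word $u=u_1\ldots u_n$ of octal digits and $\xi\in\R$, write
\[
[u;\xi]=\sum_{i=1}^nu_i8^{-i}+8^{-n}\xi.
\]
We read a point $(x,y)\in[0,1]^2$ as a left and a right stack of digits, with the leading digits on top. Removing the top digit $a$ is the map $x\mapsto8x-a$, and pushing $a$ is the map $x\mapsto(x+a)/8$.

An \emph{instruction} is selected by the state and the two top digits. It removes one digit, pushes one digit onto either stack, and changes the state. It therefore acts on a square of side $1/8$ by an area-preserving rational affine map. Let $Z$ consist of one unit square for each state of the program below. The moving cells are the small squares on which an instruction is defined.

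Every state contains an index $l\in\{1,\ldots,130\}$, which never changes. It also contains a parity bit, which changes at each step and gives the colour. The program has four phases, with disjoint sets of states.

\begin{enumerate}
\item (Scan) While the top right digit is $0$, move it to the left stack. On reading a digit $a\neq0$, replace it by $6$, and keep $a$ in the state from then on. These instructions are defined when the top left digit is $0$ or $4$.

\item (Work) After $N$ zeros have been scanned, the stacks begin with the words $0^N4$ and $6$. Run the automaton, with $4$ and $6$ as end markers and with $0$ and $2$ as tape symbols. The markers stay on their own stacks. Then erase the tape, returning to the words $0^N4$ and $6$. Set
\[
(s,b)=\begin{cases}(1,2),&a=1\text{ and }l\leq a_N,\\ (3,1),&a=2\text{ and }l\leq a_N,\\ (2,a),&\text{otherwise}.\end{cases}
\]
Replace $6$ by $b$, and keep $(s,b)$ in the state from then on. No instruction in this phase is defined when a top digit is odd.

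\item (Rewind) While the top left digit is $0$, move it to the right stack. When it is $4$, halt. These instructions do not depend on the right digit.

\item (Halt) The square of a halting state is an exit cell. Its edges $z\to z'$ have weight $w=sy$.
\end{enumerate}
All other edges have weight zero. The set $\Sigma$ consists of the rectangles $[\frac48,\frac58]\times[0,1]$ in the $130$ even scan states.

Almost every point of $\Sigma$ has the form $([4;\xi],[0^Na;\eta])$, with $a\neq0$ and $\xi,\eta\in(0,1)$. Its orbit is finite and ends at $([4;\xi],[0^Nb;\eta])$. At every stage, the state and the two stacks determine $l,N,a,\xi,\eta$. A terminating orbit cannot visit a point twice. Hence the system is non-merging.

Let $V_l(y)$ be the weight paid at the end of the orbit which starts at height $y$ with index $l$. Thus
\begin{equation}\label{eqn:V}
V_l([0^Na;\eta])=s\,8^{-N-1}(b+\eta).
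\end{equation}
This equals $2y$, except on the intervals $8^{-N-1}[1,3]$ with $l\leq a_N$. On each of these, $2y-V_l(y)$ is a tent of height $8^{-N-1}$ and area $64^{-N-1}$. So $V_l$ extends to a continuous function on $[0,1]$, with
\begin{equation}\label{eqn:Vbounds}
0\leq V_l(y)\leq2y,\qquad \operatorname{Lip}(V_l)\leq3.
\end{equation}
The map from a starting point to the end of its orbit preserves measure. The orbit flow $f$ therefore satisfies
\begin{equation}\label{eqn:primal}
\int fw\,d\lambda=\frac18\sum_{l=1}^{130}\int_0^1V_l\,dy=\frac{130-\alpha}{8}.
\end{equation}

\subsection{The dual potential}

We extend $V_l$ along the orbits, and cut it off in the gaps left by the odd digits. Let $\chi$ be the continuous function which is $1$ on $[0,1]$, is $0$ outside $(-\frac12,\frac32)$, and is affine on the two remaining intervals. Let $\bar\eta$ denote the point of $[0,1]$ nearest to $\eta$. For a word $u$ put
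\[
I_u=\{[u;\xi]:-\tfrac12<\xi<\tfrac32\}.
\]
We define \emph{bumps} on the squares of $Z$ as follows.
\begin{itemize}
\item In a scan state with index $l$, for each $j\geq0$, the bump
\[
([0^j4;\xi],y)\longmapsto\chi(\xi)\,V_l(8^{-j}y).
\]
\item Suppose that after the scan, the run with data $(l,N,a)$ reaches a state $q$ with stacks $[u;\xi]$ and $[v;\eta]$. In the square of $q$ we take the bump
\[
([u;\xi],[v;\eta])\longmapsto\chi(\xi)\,\chi(\eta)\,V_l([0^Na;\bar\eta]).
\]
\end{itemize}
In these formulas $\xi$ and $\eta$ range over $\R$. Let $\psi$ be the supremum of zero and all the bumps on $Z$, and put $\psi=0$ on $Z'$.

\begin{lem}\label{lem:Lip}
At each point at most one bump is positive. On each square, $0\leq\psi\leq2$, and $\psi$ is $64$-Lipschitz for the supremum norm.
\end{lem}

\begin{proof}
Every left word lies in $\{0,2\}^*4$. Two distinct such words first differ at a position $i$ which exists in both, and their digits there differ by at least $2$. The corresponding intervals $\{[u;\xi]:0\leq\xi\leq1\}$ are thus at distance at least $8^{-i}$. Passing to $I_u$ extends each by at most $\frac128^{-i}$ at either end, so the intervals $I_u$ are disjoint.

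The same argument applies to the right words in the work phase, which lie in $\{0,2\}^*6$. In a rewind or halting state, the right words are $0^ib$ with $b\geq1$ fixed by the state. Their intervals $8^{-i-1}(b-\frac12,b+\frac32)$ are disjoint, because $(b+\frac32)/8\leq b-\frac12$. Finally $(q,u,v)$ determines $(l,N,a)$. This proves the first claim.

For a bump of the second kind, both words have length at most $N+1$, and the factor $V_l$ is at most $2\cdot8^{-N}$ by (\ref{eqn:Vbounds}). Its $x$-derivative is therefore bounded by $8^{N+1}\cdot2\cdot2\cdot8^{-N}=32$. Its $y$-derivative is bounded by $32$ when $\eta\notin[0,1]$, and by $3$ when $\eta\in[0,1]$. For a bump of the first kind, the word has length $j+1$ and $V_l(8^{-j}y)\leq2\cdot8^{-j}$, so the same bounds hold. Each bump is thus $64$-Lipschitz, and so is their supremum.
\end{proof}

\begin{lem}\label{lem:monotone}
For every edge, $\psi(t(e))-\psi(h(e))\leq w(e)$.
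\end{lem}

\begin{proof}
Since $\psi\geq0$ and $w\geq0$, we may assume that the tail $z$ lies in $Z$ and that some bump is positive at $z$.

Consider an edge $z\to Tz$. If a word $u$ has only even digits and ends in $4$ or $6$, then $I_u$ meets the interval $[\frac c8,\frac{c+1}8]$ for just one even digit $c$, namely the first digit of $u$. In every phase the top left digit of a moving cell is even, and in the work phase both top digits are. In the work and rewind phases, the instruction applied at $z$ is therefore the one applied by the run which defines the bump. It takes $([u;\xi],[v;\eta])$ to the point given by the next pair of words and the same $\xi,\eta$. Hence $\psi(Tz)=\psi(z)$.

In a scan state, a step on the right digit $0$ replaces $(j,y)$ by $(j+1,8y)$ and keeps $\xi$. A step on a digit $a\neq0$ takes $([0^j4;\xi],[a;\eta])$, with $\eta\in[0,1]$, to $([0^j4;\xi],[6;\eta])$ in the run with $N=j$. In both cases $\psi$ is unchanged.

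It remains to treat an exit edge, where $y=8^{-N-1}(b+\eta)$ with $\eta>-\frac12$. By (\ref{eqn:V}),
\[
\psi(z)\leq s\,8^{-N-1}\chi(\eta)(b+\bar\eta)\leq s\,8^{-N-1}(b+\eta)=w.
\]
The second inequality is clear for $\eta\geq0$. For $\eta<0$ it reads $(1+2\eta)b\leq b+\eta$, which holds because $b\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Number the squares of $\V$, and put $E(z)=128\,(z+(2i,0))$ on the $i$-th square. Within a square we have $\gamma(E(z_1)-E(z_2))\geq64\norm{z_1-z_2}_\infty$. For points in different squares, the left hand side is at least $64$. So Lemmas \ref{lem:Lip} and \ref{lem:monotone} give (\ref{eqn:dual}).

On $\Sigma$ we have $\psi=V_l(y)$, and on $\Sigma'$ we have $\psi=0$. By (\ref{eqn:primal}), Lemma \ref{lem:dual} applies to the orbit flow and yields (\ref{eqn:exact}). The program has $O(L)$ states, which gives the bounds on $m$ and $R$.
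\end{proof}

\subsection{Proofs of Theorems \ref{thm:surfaces} and \ref{thm:values}}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Let $(a_N)$ be as in (\ref{eqn:halting}). Apply Proposition \ref{prop:exact} to the sequence $1-a_N$. Then $\alpha\leq1/63$, with equality if and only if the machine never halts. Non-halting is thus equivalent to
\[
W_1(\mu,\nu)\leq M+\frac{130-1/63}{8m}.
\]

For the other two conditions, use the program for $(a_N)$ itself, but keep as exit cells only the halting squares with $s=2$. Almost every orbit ends in an exit cell if and only if all $a_N$ vanish. Lemmas \ref{lem:orbits} and \ref{lem:order} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Let $p_n$ be as in Definition \ref{def:space}, and put $d_N=p_{6N+6}-64p_{6N}$. Then $|d_N|\leq65$, so $d_N$ is determined by the last eight bits of $p_{6N+6}$ and $p_{6N}$. It is therefore computable in space $o(N)$.

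For a large integer $j$, set $a_N=65-d_{N+j}\in\{0,\ldots,130\}$. Telescoping gives
\begin{equation}\label{eqn:beta}
64^j\beta=p_{6j}+\sum_{N\geq0}d_{N+j}64^{-N-1}=p_{6j}+\frac{65}{63}-\alpha.
\end{equation}
This sequence has a bounded automaton with $O(j)$ states, where the constant depends on $\beta$. The automaton treats $N\leq j$ by a table. For $N>j$ it writes $N$ in binary, increments it $j$ times, and runs a fixed machine for $d_{N+j}$. This needs $o(N+j)$ cells, which is at most $N$ for all $N>j$ once $j$ is large.

Proposition \ref{prop:exact} now gives a network with $m,R=O(j)$. Choose the rational number
\[
M=\frac{p_{6j}+65/63-130}{8m}.
\]
Since $\beta>0$, the integer $p_{6j}$ grows exponentially in $j$, so $M\geq3R$ for large $j$. By (\ref{eqn:exact}) and (\ref{eqn:beta}), we obtain $W_1(\mu,\nu)=64^j\beta/(8m)$. Dilating $\R^6$ by the rational factor $8m\,64^{-j}$ makes the distance equal to $\beta$. The assertions about periods follow from Lemma \ref{lem:periods}.
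\end{proof}

\section{Discussions}\label{sect:discussion}

\subsection{Finite descriptions of optimisers}

If $W_1(\mu,\nu)$ is not a period, then no optimal Kantorovich potential is semi-algebraic over the real algebraic numbers, since its integral against $\mu-\nu$ would be a period. In particular, piecewise linear data need not admit a rational piecewise linear potential.

The second part of Theorem \ref{thm:quadratic} shows that support conditions of the kind used in \cite{AH} cannot be decided for arbitrary polyhedral measures. Any algorithm for the criterion of \cite{AH} must therefore use the special geometry of a reflexive polytope and its dual.

\subsection{Remaining cases}

Our reduction gives each point of the source two distant destinations. For an absolutely continuous source and the quadratic cost, Brenier's theorem excludes such splitting \cite{Villani}, so the method does not apply.

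\begin{Question}
Is $W_2(\mu,\nu)^2\leq r$ decidable for uniform measures on full-dimensional rational polyhedra? Is $W_1(\mu,\nu)\leq r$ decidable for polyhedral measures of dimension one? Can $W_2^2$ fail to be a period?
\end{Question}

\begin{thebibliography}{99}

\bibitem{AB} J. Altschuler, E. Boix-Adser\`a, Hardness results for multimarginal optimal transport problems, arXiv:2012.05398.

\bibitem{AH} R. Andreasson, J. Hultgren, Solvability of Monge--Amp\`ere equations and tropical affine structures on reflexive polytopes, arXiv:2303.05276.

\bibitem{ASW} S. Artstein-Avidan, S. Sadovsky, K. Wyczesany, Optimal measure transportation with respect to non-traditional costs, arXiv:2104.04838.

\bibitem{AHA} F. Aurenhammer, F. Hoffmann, B. Aronov, Minkowski-type theorems and least-squares clustering, Algorithmica 20 (1998).

\bibitem{Bennett} C. H. Bennett, Logical reversibility of computation, IBM J. Res. Develop. 17 (1973).

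\bibitem{FF} L. R. Ford, D. R. Fulkerson, \emph{Flows in networks}, Princeton University Press, 1962.

\bibitem{Grabowski} \L. Grabowski, On Turing dynamical systems and the Atiyah problem, Invent. Math. 198 (2014).

\bibitem{HJMM} J. Hultgren, M. Jonsson, E. Mazzon, N. McCleerey, Tropical and non-Archimedean Monge--Amp\`ere equations for a class of Calabi--Yau hypersurfaces, Adv. Math. 439 (2024).

\bibitem{KCG} P. Koiran, M. Cosnard, M. Garzon, Computability with low-dimensional dynamical systems, Theoret. Comput. Sci. 132 (1994).

\bibitem{KZ} M. Kontsevich, D. Zagier, Periods, in \emph{Mathematics unlimited: 2001 and beyond}, Springer, 2001.

\bibitem{LMS} P. Lairez, M. Mezzarobba, M. Safey El Din, Computing the volume of compact semi-algebraic sets, Proc. ISSAC 2019.

\bibitem{Minsky} M. Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem{Moore} C. Moore, Generalized shifts: unpredictability and undecidability in dynamical systems, Nonlinearity 4 (1991).

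\bibitem{SS} H. Siegelmann, E. Sontag, On the computational power of neural nets, J. Comput. System Sci. 50 (1995).

\bibitem{SHL} R. Stearns, J. Hartmanis, P. Lewis, Hierarchies of memory limited computations, Proc. 6th Symposium on Switching Circuit Theory and Logical Design, 1965.

\bibitem{Strassen} V. Strassen, The existence of probability measures with given marginals, Ann. Math. Statist. 36 (1965).

\bibitem{TSK} B. Ta\c{s}kesen, S. Shafieezadeh-Abadeh, D. Kuhn, Semi-discrete optimal transport: hardness, regularization and numerical solution, arXiv:2103.06263.

\bibitem{Villani} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{ViuSos} J. Viu-Sos, A semi-canonical reduction for periods of Kontsevich--Zagier, Int. J. Number Theory 17 (2021).

\bibitem{Williams} R. Williams, Simulating time with square-root space, Proc. STOC 2025.

\bibitem{Yoshinaga} M. Yoshinaga, Periods and elementary real numbers, arXiv:0805.0349.

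\end{thebibliography}

\end{document}
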